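\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{proof}[1]{\begin{trivlist} \item[] {\em Proof of #1:}}{\hfill $\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\,d}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{A two-point maximum principle for two-phase free boundary problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that minimizers of the two-phase Alt-Caffarelli-Friedman energy are Lipschitz continuous up to a convex fixed boundary carrying Neumann conditions. Beck, Jerison, and Raynor derived this from an almost-monotonicity formula, under a Dini condition on the boundary. We use instead a maximum principle for one explicit function of two points. The argument needs no Dini condition, and it gives an explicit constant that does not depend on the domain.
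\end{abstract}

\section{Introduction}

This paper concerns the optimal regularity of a two-phase free boundary problem near a convex Neumann boundary. Beck, Jerison, and Raynor \cite[Theorem 2.3]{BJR} proved that minimizers are Lipschitz continuous up to such a boundary, provided it approaches its tangent cones at a rate satisfying a Dini condition. They also showed that this condition can fail in dimensions $n\geq 3$. We give an elementary proof of their theorem that applies to every convex domain. Starting from the continuity of the minimizer, it uses only one energy comparison and the second derivative test.

To describe the problem, fix a bounded, open, convex set $\Om\subset\R^n$, a closed set $K\subset\bar\Om$, and $u_0\in H^1(\Om)$. Let $u$ be any minimizer of
\begin{equation}\label{eqn:J}
J[v]=\int_\Om\left(|\nabla v|^2+Q(x)1_{\{v>0\}}\right)\ud x
\end{equation}
among the functions $v\in H^1(\Om)$ equal to $u_0$ on $K$. In \cite{BJR} the weight $Q$ is smooth and positive on $\bar\Om$; for us it need only be bounded and measurable. Formally, $u$ is harmonic where it is non-zero, has vanishing normal derivative on $\pa\Om\setminus K$, and satisfies $|\nabla u^+|^2-|\nabla u^-|^2=Q$ on the free boundary. Since the gradient jumps there, a Lipschitz bound is the most one can expect.

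In the interior, this bound is due to Alt and Caffarelli \cite{AC} for one phase, and to Alt, Caffarelli, and Friedman \cite{ACF} for two. The latter proof rests on a monotonicity formula, and through it on the Friedland-Hayman inequality \cite{FH}. At a convex Neumann boundary, Raynor \cite{Ra} treated one phase in all dimensions, and Gemmer, Moon, and Raynor \cite{GMR} treated two phases in the plane. The proof in \cite{BJR} combines an almost-monotonicity formula, a Friedland-Hayman inequality for convex cones, and estimates for a mixed harmonic measure. Beck and Jerison \cite{BJ} later found another proof of the inequality for cones. Beck, De Silva, and Savin \cite{BDS} obtained Lipschitz bounds for fully nonlinear two-phase problems in convex cones by linearization. Recently Hosle \cite{Ho}, motivated by the case of arbitrary convex domains, introduced a new monotonicity formula and used it to recover the planar result. To our knowledge, the general case in dimensions $n\ge3$ has remained open.

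Several interior arguments avoid monotonicity formulas, among them those of Dipierro and Karakhanyan \cite{DK} and of De Silva and Savin \cite{DS}. Closer to ours is the work of Ara\'ujo, Teixeira, and Urbano \cite{ATU}, who doubled variables in a two-phase problem for the infinity Laplacian. Pellegrino and Teixeira \cite{PT} have recently given a direct proof of the interior estimate for singularly perturbed two-phase equations, valid even in Hilbert space. We know \cite{PT} only from its abstract, so the techniques may overlap, and we claim no priority for the interior case.

Our framework is the doubling method of Ishii and Lions \cite{IL}, with the two points moved as mirror images of each other, as in the reflection coupling of \cite{LR}. For its use with Neumann conditions on convex domains see Andrews and Clutterbuck \cite{AnC}, and for the idea of first composing $u$ with the inverse of a one-dimensional solution see Andrews and Xiong \cite{AX}. What we add is the function $\Psi$ of Definition \ref{defn:Psi}, which replaces the difference $u(x)-u(y)$. It has corners that keep the maximum point off the free boundary. Between the corners it is either linear or a multiple of the geometric mean of $u^+(x)$ and $u^-(y)$, and this mean takes over the role of the product in the formula of \cite{ACF}.

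Section \ref{sec:statement} contains the statements. In Section \ref{sec:two-point} we prove a two-point inequality, assuming a proposition about test functions that touch $u$ on the free or the fixed boundary. That proposition is proved in Section \ref{sec:comparison}, and the Lipschitz bound is deduced in Section \ref{sec:Lipschitz}. The Appendix recalls why $u$ is continuous.

\section{Statement of the main results}\label{sec:statement}

We write $s^\pm=\max(\pm s,0)$, and $B_r(x)$ for an open ball, with $B_r=B_r(0)$. Fix $\Lambda$ with $|Q|\le\Lambda$. We use only the following properties of $u$.
\begin{enumerate}
\item[i)] If $v\in H^1(\Om)$ agrees with $u$ outside a compact subset of $\R^n\setminus K$, then
\begin{equation}\label{eqn:min}
\int_\Om\left(|\nabla u|^2-|\nabla v|^2\right)\ud x\le\Lambda\,\big|\{u\ne v,\ uv\le0\}\big|.
\end{equation}
\item[ii)] $u$ is continuous on $\bar\Om\setminus K$.
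\item[iii)] $u$ is harmonic in $(\Om\setminus K)\cap\{u\ne0\}$.
\end{enumerate}
Property i) follows from $J[u]\le J[v]$, since $1_{\{u>0\}}=1_{\{v>0\}}$ off the set on the right. Property ii) is standard and is also the starting point of \cite{BJR}; see the Appendix. For iii), take $v=u+t\eta$ in \eqref{eqn:min}, with $\eta$ smooth and compactly supported in the open set in question, and $|t|$ small. Note that \emph{$-u$ has these three properties as well}.

The outer unit normal to $\Om$ is denoted by $\nu$, and conditions involving it are understood almost everywhere on $\pa\Om$. Convexity gives
\begin{equation}\label{eqn:convex}
\nu(x)\cdot(x-y)\ge\dist(y,\pa\Om)\ge0\qquad\text{for } x\in\pa\Om,\ y\in\bar\Om.
\end{equation}
Local maxima, and inequalities involving $u$ near a point, are always taken relative to $\bar\Om$.

Here is the main theorem.

\begin{thm}\label{thm:Lipschitz}
Let $\Om\subset\R^n$ be bounded, open, and convex, let $|Q|\le\Lambda$, and let $u$ minimize \eqref{eqn:J} among functions equal to $u_0$ on $K$. If $\bar B_2\cap K=\emptyset$, then $u$ is Lipschitz continuous on $\bar\Om\cap B_1$, and
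\[
\|\nabla u\|_{L^\infty(\Om\cap B_1)}\le 20\,n\osc_{\Om\cap B_2}u+2\sqrt\Lambda .
\]
\end{thm}

The oscillation is controlled by the $C^\epsilon$-norm of $u$ in $B_2\cap\bar\Om$. Thus Theorem \ref{thm:Lipschitz} contains \cite[Theorem 2.3]{BJR}, where $n$ and $Q$ are fixed data. It removes both the Dini condition and the dependence on the Lipschitz constant of $\pa\Om$.

The theorem will follow from a bound on the following substitute for $a-b$.

\begin{defn}\label{defn:Psi}
For $\la>0$ let $\psi_\la(s)=\la^{-1}s^+-\la s^-$, and for $a,b\in\R$ set
\[
\Psi(a,b)=\min_{1/2\le\la\le2}\big(\psi_\la(a)-\psi_\la(b)\big).
\]
\end{defn}

\begin{thm}\label{thm:two-point}
In the setting of Theorem \ref{thm:Lipschitz}, fix $z\in\Om\cap B_1$, and let
\[
X=\bar\Om\cap\bar B_1(z),\qquad M=\osc_X u,\qquad \omega(r)=\big(10nM+\sqrt\Lambda\big)r-2nMr^2 .
\]
Then for all $x,y\in X$,
\[
\Psi(u(x),u(y))\le T(x,y):=\omega(|x-y|)+M\left(|x-z|^2+|y-z|^2\right).
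\]
\end{thm}

\section{A two-point inequality for the minimizer}\label{sec:two-point}

We begin with the elementary properties of $\Psi$.

\begin{lem}\label{lem:Psi}
The function $\Psi$ is continuous and has the following properties.
\begin{enumerate}
\item[a)] $\Psi(a,b)=\Psi(-b,-a)\le a-b$, and $\Psi(a,b)\ge\frac12(a-b)$ when $a\ge b$.
\item[b)] If $b<0$ and $|a|\le\frac14|b|$, then $\Psi(a,b)=2a^+-\frac12a^--\frac12b$.
\item[c)] If $a_0>b_0$ and $a_0b_0\ne0$, then $\Psi\ge\Psi_0$ near $(a_0,b_0)$, with equality at that point, where $\Psi_0(a,b)$ is either $c_1a-c_2b$ with $c_1,c_2>0$, or $2\sqrt{-ab}$ with $a_0>0>b_0$.
\end{enumerate}
\end{lem}

\begin{proof}{Lemma \ref{lem:Psi}}
Continuity is clear. Part a) holds because $\psi_\la(-s)=-\psi_{1/\la}(s)$, $\psi_1(s)=s$, and $\psi_\la'\ge\frac12$. If $a>b$ and $ab\ge0$, then $\Psi(a,b)=\frac12(a-b)$. If $a>0>b$, we are minimizing $\la^{-1}a+\la|b|\ge2\sqrt{a|b|}$, and we find
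\[
\Psi(a,b)=\begin{cases}
2a+\frac12|b|, & a\le\frac14|b|,\\
2\sqrt{a|b|}, & \frac14|b|\le a\le4|b|,\\
\frac12a+2|b|, & a\ge4|b|.
\end{cases}
\]
This gives b). For c), take $\Psi_0=2\sqrt{-ab}$ if $(a_0,b_0)$ lies in the closed middle sector. In all other cases $\Psi$ is linear near $(a_0,b_0)$.
\end{proof}

The free and fixed boundaries enter only through the next proposition.

\begin{prop}\label{prop:touch}
Let $u$ satisfy i) and ii), let $x_0\in\bar\Om\setminus K$, and let $\phi$ be $C^2$ near $x_0$. If $x_0\in\pa\Om$, assume that $\pa_\nu\phi\ge c$ on $\pa\Om$ near $x_0$, for some $c>0$.
\begin{enumerate}
\item[a)] If $u(x_0)=0$ and $2u^+-\frac12u^--\phi$ has a local maximum at $x_0$, then $|\nabla\phi(x_0)|\le\sqrt\Lambda$.
\item[b)] If $u(x_0)\ne0$ and $u-\phi$ has a local maximum at $x_0$, then $x_0\notin\pa\Om$.
\end{enumerate}
\end{prop}

We postpone its proof to Section \ref{sec:comparison}, and use it now to obtain the two-point inequality.

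\begin{proof}{Theorem \ref{thm:two-point}}
For $0\le r\le2$ we have
\begin{equation}\label{eqn:omega}
\omega'(r)\ge2M+\sqrt\Lambda,\qquad\omega(r)\ge0,\qquad\omega''(r)=-4nM.
\end{equation}
Suppose that the continuous function $\Psi(u(x),u(y))-T(x,y)$ has a maximum $m>0$ on the compact set $X\times X$, attained at $(x_0,y_0)$. With $a_0=u(x_0)$ and $b_0=u(y_0)$,
\begin{equation}\label{eqn:max}
M\left(|x_0-z|^2+|y_0-z|^2\right)<\Psi(a_0,b_0)\le a_0-b_0\le M.
\end{equation}
Hence $M>0$, $a_0>b_0$, and $x_0,y_0$ are distinct points of the open ball $B_1(z)$. Write $x_0-y_0=re$ with $r>0$ and $|e|=1$. The gradients of $T$ in $x$ and in $y$ at $(x_0,y_0)$ are
\begin{equation}\label{eqn:pq}
p=\omega'(r)e+2M(x_0-z),\qquad q=-\omega'(r)e+2M(y_0-z).
\end{equation}
The function $\phi(x)=T(x,y_0)+m$ is smooth near $x_0$, and
\begin{equation}\label{eqn:touch}
\Psi(u(x),b_0)\le\phi(x)\quad\text{near }x_0,\text{ with equality at }x_0.
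\end{equation}
By \eqref{eqn:omega} and \eqref{eqn:convex},
\begin{equation}\label{eqn:phi}
|\nabla\phi(x_0)|=|p|>\sqrt\Lambda,\qquad \pa_\nu\phi\ge2M\dist(z,\pa\Om)>0\quad\text{on }\pa\Om\text{ near }x_0 .
\end{equation}
Since $T$ is symmetric and $\Psi(a,b)=\Psi(-b,-a)$, replacing $u$ by $-u$ exchanges the roles of $x_0$ and $y_0$. So it is enough to carry out the first two steps below for $x_0$.

\medskip\noindent
\textbf{Step 1: $u$ vanishes at neither point.} If $a_0=0$, then $b_0<0$. By \eqref{eqn:touch} and Lemma \ref{lem:Psi} b), the function $2u^+-\frac12u^--\phi$ has a local maximum at $x_0$. In view of \eqref{eqn:phi}, this contradicts Proposition \ref{prop:touch} a).

\medskip\noindent
\textbf{Step 2: Neither point lies on $\pa\Om$.} By Step 1, we may take $\Psi_0$ as in Lemma \ref{lem:Psi} c). Then \eqref{eqn:touch} also holds with $\Psi_0$ in place of $\Psi$. The function $\Psi_0(\cdot,b_0)$ has a smooth inverse $h$ with $h'>0$, so $u\le h(\phi)$ near $x_0$, with equality at $x_0$. By \eqref{eqn:phi}, $\pa_\nu(h(\phi))$ has a positive lower bound on $\pa\Om$ near $x_0$. Proposition \ref{prop:touch} b) gives $x_0\in\Om$.

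\medskip\noindent
\textbf{Step 3: The second derivative test.} We now know that $u$ is harmonic near both points. Thus $G(x,y)=\Psi_0(u(x),u(y))$ is smooth near $(x_0,y_0)$, and $G-T$ has an interior local maximum there. In particular, $\nabla_xG=p$ and $\nabla_yG=q$ at that point. Let $e_1=e,e_2,\dots,e_n$ be an orthonormal basis, let $R$ be the reflection across $e^\perp$, and define
\[
\mathcal LF=\sum_{i=1}^n\frac{d^2}{ds^2}\Big|_{s=0}F(x_0+se_i,\,y_0+sRe_i).
\]
Then $\mathcal LG\le\mathcal LT$. Along the first of these lines $|x-y|=r+2s$, and along the others $|x-y|=r$. Therefore
\[
\mathcal LT=4\omega''(r)+4nM=-12nM.
\]

If $\Psi_0$ is linear, then $\mathcal LG=c_1\Delta u(x_0)-c_2\Delta u(y_0)=0$. Otherwise, along the $i$-th line we have $G=2\sqrt{fg}$, with $f(s)=u(x_0+se_i)$ and $g(s)=-u(y_0+sRe_i)$, and
\[
G''=\frac G2\left(\frac{f''}f+\frac{g''}g\right)-\frac1G\left(\frac{Gf'}{2f}-\frac{Gg'}{2g}\right)^2 .
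\]
At $s=0$, the two terms inside the square are $p\cdot e_i$ and $q\cdot Re_i=Rq\cdot e_i$. When we sum over $i$, the terms with $f''$ and $g''$ vanish because $u$ is harmonic. Since $Re=-e$, the terms containing $\omega'(r)$ in \eqref{eqn:pq} cancel in $p-Rq$. Hence, by \eqref{eqn:max},
\[
\mathcal LG=-\frac{|p-Rq|^2}{\Psi(a_0,b_0)}
=-\frac{4M^2\,|(x_0-z)-R(y_0-z)|^2}{\Psi(a_0,b_0)}
\ge-\frac{8M^2\left(|x_0-z|^2+|y_0-z|^2\right)}{\Psi(a_0,b_0)}\ge-8M .
\]
In both cases $\mathcal LG\ge-8M>-12nM=\mathcal LT$, which is a contradiction.
\end{proof}

\section{A comparison lemma and proof of Proposition \ref{prop:touch}}\label{sec:comparison}

Both parts of Proposition \ref{prop:touch} come from one comparison, proved by the classical device of a calibration. Let
\[
\sigma(s)=k(s)s,\qquad k(s)=1\ \text{ for } s\ge0,\qquad k(s)=\sqrt2\ \text{ for } s<0 .
\]

\begin{lem}\label{lem:comparison}
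Let $u$ satisfy i) and ii), and let $x_0\in\bar\Om\setminus K$. Let $\phi$ be $C^2$ near $x_0$, with $\Delta\phi(x_0)<0$ and with $\pa_\nu\phi\ge0$ on $\pa\Om$ near $x_0$. If $u\le\sigma(\phi)$ near $x_0$, with equality at $x_0$, then
\[
u(x_0)=0\qquad\text{and}\qquad|\nabla\phi(x_0)|\le\sqrt\Lambda .
\]
\end{lem}

\begin{proof}{Lemma \ref{lem:comparison}}
Choose a small ball $B=B_\rho(x_0)$ and $\delta>0$ so that $\bar B\cap K=\emptyset$, the hypotheses hold on $\bar B$, and $\Delta\phi+2n\delta<0$ there. For $0<\tau<\rho$ set
\[
\phi_\tau=\phi+\delta\left(|x-x_0|^2-\tau^2\right),\qquad w=\sigma(\phi_\tau),\qquad E=\{x\in\Om\cap B:u(x)>w(x)\}.
\]
Then $\Delta\phi_\tau<0$ in $B$, and $\pa_\nu\phi_\tau\ge0$ on $B\cap\pa\Om$ by \eqref{eqn:convex}. The set $E$ is open and contained in $B_\tau(x_0)$. It is non-empty because $u(x_0)>w(x_0)$. Let $v=\min(u,w)$ in $\Om\cap B$ and $v=u$ elsewhere, so that $v$ is admissible in \eqref{eqn:min}. The function $\zeta=\sigma(u)-\sigma(v)\in H^1(\Om)$ is positive on $E$ and zero off $E$, so Green's formula gives
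\begin{equation}\label{eqn:Green}
\int_E\nabla\phi_\tau\cdot\nabla\zeta=\int_{B\cap\pa\Om}\zeta\,\pa_\nu\phi_\tau-\int_E\zeta\,\Delta\phi_\tau>0 .
\end{equation}
Almost everywhere on $E$ we have $\nabla w=k(w)\nabla\phi_\tau$ and $\nabla\zeta=k(u)\nabla u-k(w)^2\nabla\phi_\tau$. Expanding the square on the right then verifies the identity
\[
|\nabla u|^2-|\nabla w|^2=|\nabla u-k(u)\nabla\phi_\tau|^2+2\nabla\phi_\tau\cdot\nabla\zeta+\left(k(w)^2-k(u)^2\right)|\nabla\phi_\tau|^2 .
\]
On $E$, the factor $k(w)^2-k(u)^2$ is the indicator function of $\{w<0\le u\}$. Also $\nabla\phi_\tau=0$ almost everywhere on $\{w=0\}=\{\phi_\tau=0\}$. So the last term equals $1_S|\nabla\phi_\tau|^2$ almost everywhere on $E$, where
\[
S=E\cap\{w\le0\le u\}=\{u\ne v,\ uv\le0\}.
\]
Integrating the identity over $E$, and using \eqref{eqn:Green} and \eqref{eqn:min}, we obtain
\[
\int_S|\nabla\phi_\tau|^2<\Lambda|S| .
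\]
The inequality is strict, so $S$ contains a point $x_\tau$ with $|\nabla\phi_\tau(x_\tau)|^2<\Lambda$. This point satisfies $|x_\tau-x_0|<\tau$ and $\sigma(\phi_\tau(x_\tau))\le0\le u(x_\tau)$. Letting $\tau\to0$ gives both conclusions.
\end{proof}

It remains to make the test functions of Proposition \ref{prop:touch} superharmonic. The two modifications we use are standard in the theory of viscosity solutions; see, for instance, \cite[Section 2]{BDS}.

\begin{proof}{Proposition \ref{prop:touch}}
Adding a constant to $\phi$, we may assume in both parts that $\phi(x_0)=u(x_0)$.

a) We may suppose that $\nabla\phi(x_0)\ne0$. The hypothesis says that $u\le\frac12\phi^+-2\phi^-$ near $x_0$. Let $\tilde\phi=\phi-N\phi^2$, with $N>0$ so large that
\[
\Delta\tilde\phi(x_0)=\Delta\phi(x_0)-2N|\nabla\phi(x_0)|^2<0 .
\]
Near $x_0$ we have $N|\phi|\le\frac14$. Hence $\pa_\nu\tilde\phi=(1-2N\phi)\pa_\nu\phi\ge0$ on $\pa\Om$ near $x_0$, and
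\[
\sigma(\tilde\phi)\ge\tfrac34\phi^+-\tfrac54\sqrt2\,\phi^-\ge\tfrac12\phi^+-2\phi^-\ge u,
\]
with equality at $x_0$. Since $\nabla\tilde\phi(x_0)=\nabla\phi(x_0)$, Lemma \ref{lem:comparison} gives the claim.

b) Suppose that $x_0\in\pa\Om$. A supporting hyperplane at $x_0$ provides an affine function $\ell$ with $\ell\ge0$ on $\bar\Om$, $\ell(x_0)=0$, and $|\nabla\ell|=c/2$. Let $\tilde\phi=\phi+\ell-N\ell^2$, with $N>0$ so large that $\Delta\tilde\phi(x_0)<0$. Near $x_0$ in $\bar\Om$ we have $0\le N\ell\le1$. Hence $u\le\phi\le\tilde\phi$, with equality at $x_0$, and $\pa_\nu\tilde\phi\ge c/2$ on $\pa\Om$. Since $\tilde\phi(x_0)=u(x_0)\ne0$, near $x_0$ we have $\tilde\phi=\sigma(\tilde\phi/k_0)$ with $k_0=k(u(x_0))$. Lemma \ref{lem:comparison}, applied to $\tilde\phi/k_0$, now gives $u(x_0)=0$, a contradiction.
\end{proof}

\section{Lipschitz continuity of the minimizer}\label{sec:Lipschitz}

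\begin{proof}{Theorem \ref{thm:Lipschitz}}
Let $x,z\in\Om\cap B_1$ with $|x-z|\le1$. Apply Theorem \ref{thm:two-point}, with this $z$, to the pair $(x,z)$ if $u(x)\ge u(z)$, and to $(z,x)$ otherwise. By Lemma \ref{lem:Psi} a),
\[
\tfrac12|u(x)-u(z)|\le\omega(|x-z|)+M|x-z|^2\le\big(10nM+\sqrt\Lambda\big)|x-z| .
\]
Here $M\le\osc_{\Om\cap B_2}u$, because $\bar B_1(z)\subset B_2$. Since $\Om\cap B_1$ is convex, $u$ is Lipschitz on this set with constant $20n\osc_{\Om\cap B_2}u+2\sqrt\Lambda$. By continuity, the same holds on $\bar\Om\cap B_1$.
\end{proof}

\section{Appendix}

\textbf{Continuity of the minimizer:} Property ii) is part of the setting of \cite[Theorem 2.3]{BJR}, where it is quoted from \cite{ACF} and \cite{Ra}. For completeness, we derive it from i) and the following case of a theorem of Giaquinta and Giusti \cite{GG}.

\emph{Let $U\subset\R^n$ be open, $f\in H^1(U)$, and $A\ge1$. Suppose that
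\begin{equation}\label{eqn:quasi}
\int_{\{f\ne g\}}\left(|\nabla f|^2+1\right)\le A\int_{\{f\ne g\}}\left(|\nabla g|^2+1\right)
\end{equation}
for every $g\in H^1(U)$ equal to $f$ outside a compact subset of $U$. Then $f$ is locally H\"older continuous in $U$.}

Since $\nabla u=\nabla v$ almost everywhere on $\{u=v\}$, inequality \eqref{eqn:min} implies \eqref{eqn:quasi} for $f=u$ and $g=v$, with $A=1+\Lambda$. This gives continuity in $\Om\setminus K$. Near a point of $\pa\Om\setminus K$, flatten the Lipschitz graph $\pa\Om$ by a bi-Lipschitz map, which only changes $A$, and extend $u$ by even reflection. The competitors in \eqref{eqn:min} are unconstrained on $\pa\Om\setminus K$. So a competitor for the extension restricts to an admissible competitor on each side of the flat boundary. Adding the two resulting inequalities gives \eqref{eqn:quasi} for the extension, which is therefore H\"older continuous. Only the qualitative conclusion is used above, so the constant in Theorem \ref{thm:Lipschitz} does not depend on $\Om$.

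\begin{thebibliography}{GMR}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli, and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem[AnC]{AnC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem[AX]{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019), 1151--1197.

\bibitem[ATU]{ATU} D. J. Ara\'ujo, E. V. Teixeira, and J. M. Urbano, \emph{On a two-phase free boundary problem ruled by the infinity Laplacian}, arXiv:1812.04782.

\bibitem[BDS]{BDS} T. Beck, D. De Silva, and O. Savin, \emph{Two-phase problems: Perron solutions and regularity of the Neumann problem in convex cones}, arXiv:2407.19538.

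\bibitem[BJ]{BJ} T. Beck and D. Jerison, \emph{The Friedland-Hayman inequality and Caffarelli's contraction theorem}, arXiv:2102.00571.

\bibitem[BJR]{BJR} T. Beck, D. Jerison, and S. Raynor, \emph{Two-phase free boundary problems in convex domains}, arXiv:2004.10175.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, arXiv:1702.02958.

\bibitem[DK]{DK} S. Dipierro and A. L. Karakhanyan, \emph{Stratification of free boundary points for a two-phase variational problem}, Adv. Math. 328 (2018), 40--81.

\bibitem[FH]{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem[GMR]{GMR} J. A. Gemmer, G. Moon, and S. Raynor, \emph{Solutions to a two-dimensional, Neumann free boundary problem}, arXiv:1708.09329.

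\bibitem[GG]{GG} M. Giaquinta and E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem[Ho]{Ho} J. Hosle, \emph{Monotonicity formulas in positively curved settings with applications to two-phase free boundary problems}, arXiv:2609.05107.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[LR]{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem[PT]{PT} D. M. Pellegrino and E. V. Teixeira, \emph{Two-phase Bernoulli free boundary problems in Hilbert space}, arXiv:2612.44927.

\bibitem[Ra]{Ra} S. Raynor, \emph{Neumann fixed boundary regularity for an elliptic free boundary problem}, Comm. Partial Differential Equations 33 (2008), 1975--1995.

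\end{thebibliography}

\end{document}
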